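\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Po}{Po}

\begin{document}
\title{Inducibility of blow-ups in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a set of vertices of the hypercube $Q_d$. Its $d$-cube density $\lambda(H,d)$ is the limit, as $n$ goes to infinity, of the largest fraction of sub-$d$-cubes of $Q_n$ that a single set of vertices can meet in an exact copy of $H$. Call two coordinates \emph{parallel} if flipping both of them preserves $H$. We determine $\lambda(H,d)$ for every $H$ whose coordinates fall into $m$ parallel classes, each of size at least $40\ln(10m)$. The logarithmic bound is best possible up to the constant factor. When $m=2$ our formula holds for all $d\geq3$, which proves a conjecture of Goldwasser and Hansen in that range.
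\end{abstract}
\maketitle

\section{Introduction}

We write $Q_n$ for the $n$-dimensional hypercube and identify its vertex set $V_n$ with $\mathbb F_2^n$, with unit vectors $\e_1,\ldots,\e_n$. A sub-$d$-cube is obtained by letting $d$ coordinates, its \emph{flip bits}, vary while the others stay fixed. A \emph{configuration} in $Q_d$ is a subset $H$ of $V_d$, and an \emph{exact copy} of $H$ is its image under an automorphism of $Q_d$. Given $S\subseteq V_n$, a sub-$d$-cube is \emph{good} if it meets $S$ in an exact copy of $H$. The largest possible fraction of good sub-$d$-cubes does not increase with $n$, and its limit is the \emph{$d$-cube density} $\lambda(H,d)$.

Goldwasser and Hansen introduced this parameter in \cite{GH1}. In \cite{GH2} they considered, for $1\leq i<d$, the configurations
\begin{align*}
H(d,i)&=\{z\in V_d: z_1+\cdots+z_i=0\},\\
E(d,i)&=\{z\in V_d: z_1+\cdots+z_i=z_{i+1}+\cdots+z_d=0\}.
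\end{align*}
They found the density of every $H(d,i)$, and of $E(3,1)$, $E(4,1)$ and $E(4,2)$. They conjectured \cite[Conjecture 9.4]{GH2} that $\lambda(E(d,i),d)$ is always the inducibility of the graph $K_{i,d-i}$. Five more densities in $Q_3$ were obtained with flag algebras by Bodn\'ar and Pikhurko and, independently, by Baber (see \cite{BP}). The related problem in which only the number of vertices in a sub-$d$-cube is prescribed is studied in \cite{AAG,BP}.

We say that coordinates $i$ and $j$ are \emph{parallel} in $H$ if $H+\e_i+\e_j=H$. This is an equivalence relation, because the translations which preserve $H$ form a group. The configurations $H(d,i)$ and $E(d,i)$ have two parallel classes. In this paper we treat configurations with any number of classes, with no assumption of linearity or symmetry. The class sizes $k_1,\ldots,k_m$ of $H$, together with a group of permutations of the classes, define an explicit lower bound $\beta(H)$. Our main result, Theorem \ref{main}, says that
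\[
\lambda(H,d)=\beta(H)\qquad\text{whenever}\qquad \sum_{j=1}^m e^{-k_j/40}\leq\frac1{10},
\]
and it bounds the ratio $\lambda(H,d)/\beta(H)$ for all other $H$. The formula can fail when the classes have size about $\ln m$. For two classes we prove it for all $d\geq3$, and this includes the conjecture on $E(d,i)$.

The upper bounds in \cite{GH2} come from counting the good sub-$d$-cubes through one vertex. That method is enough for two classes, but we show that it cannot prove Theorem \ref{main}. Our argument also has to compare different vertices of $Q_n$.

In Section \ref{sec:blow} we define $\beta(H)$, state the main theorem, and show that its hypothesis is of the right order. Section \ref{sec:ind} lists related results on graphs. In Section \ref{sec:two} we deal with two parallel classes. Sections \ref{sec:roots} and \ref{sec:proof} contain the proof of the main theorem, and Section \ref{sec:open} contains some open problems.

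\section{Blow-ups}\label{sec:blow}

For vectors of length $m$, inequalities are coordinatewise. We write $|a|=\sum a_j$, $a!=\prod a_j!$, $x^a=\prod x_j^{a_j}$ and $\one=(1,\ldots,1)$.

Let $T\subseteq V_m$ and let $\varphi$ map $[d]$ onto $[m]$. As in \cite{GH1}, the \emph{blow-up} of $T$ along $\varphi$ is the set of $z\in V_d$ with $\sum_i z_i\e_{\varphi(i)}\in T$. Up to exact copy it depends only on the vector $a\geq\one$ of sizes of the fibres of $\varphi$, and we denote it by $T(a)$. We call $T$ \emph{reduced} if no two distinct coordinates are parallel in $T$. In that case the parallel classes of the blow-up are the fibres of $\varphi$.

Now let $H\subseteq V_d$ have parallel classes of sizes $k=(k_1,\ldots,k_m)$. Whether a vertex is in $H$ depends only on the parities of its weights in the $m$ classes, so $H=T(k)$ for a reduced $T\subseteq V_m$. Let $\Gamma$ be the group of permutations of the coordinates of $Q_m$ which send $T$ to a translate of $T$, and let $\K$ be the orbit of $k$ under $\Gamma$. An automorphism of a cube is a permutation of coordinates followed by a translation. Hence $T(a)$ is an exact copy of $H$ if and only if $a\in\K$. We define
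\[
\beta(H)=\max\Big\{\sum_{\kappa\in\K}\frac{d!}{\kappa!}\,z^\kappa\ :\ z\in[0,1]^m,\ |z|=1\Big\}.
\]

\subsection{Lower Bounds by Construction}
Split $[n]$ into parts of sizes $(z_j+o(1))n$ and let $S\subseteq V_n$ be the corresponding blow-up of $T$. A sub-$d$-cube with $\kappa_j$ flip bits in the $j$th part, for each $j$, meets $S$ in a translate of $T(\kappa)$. It is good if $\kappa\in\K$. Therefore
\begin{equation}\label{lower}
\lambda(H,d)\geq\beta(H).
\end{equation}

\subsection{Upper Bounds}

\begin{theorem}\label{main}
Let $H$ be a configuration in $Q_d$ whose parallel classes have sizes $k_1,\ldots,k_m$, and let $\eps=\sum_{j=1}^m e^{-k_j/40}$.
\begin{enumerate}
\item[(a)] If $\eps\leq\frac1{10}$, then $\lambda(H,d)=\beta(H)$.
\item[(b)] For every $H$ we have $\beta(H)\leq\lambda(H,d)\leq e^{c_0\eps}\beta(H)$, where $c_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

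If $\K=\{k\}$, the maximum defining $\beta(H)$ is attained at $z=k/d$, and we get a closed formula.

\begin{cor}\label{closed}
Suppose every $k_j$ is at least $40\ln(10m)$. If $\Gamma$ fixes $k$, for instance if $\Gamma$ is trivial or the $k_j$ are all equal, then
\[
\lambda(H,d)=\frac{d!}{d^d}\prod_{j=1}^m\frac{k_j^{k_j}}{k_j!}.
\]
\end{cor}

Both parts of Theorem \ref{main} are sharp apart from the constants. Let $U_m$ be a single vertex in $Q_m$, where $m\geq2$. This configuration is reduced.

\begin{prop}\label{sharp}
Let $H=U_m(r,\ldots,r)$ and $d=mr$. If $r\leq\ln(m+1)$, then $\lambda(H,d)>\beta(H)$. For every $r$ we have $\lambda(H,d)\geq e^{u-1}\beta(H)$, where $u=\lfloor me^{-r-1}\rfloor$.
\end{prop}

\begin{proof}
We use extra parts, as is done for graphs in \cite{BS}. Let $u\geq1$, and suppose a fraction $\rho$ of the sub-$m$-cubes of $Q_{m+u}$ contain exactly one vertex of $T'\subseteq V_{m+u}$. Let $S$ be a blow-up of $T'$ with equal parts. Among the sub-$d$-cubes with $r$ flip bits in each of $m$ parts, a fraction $\rho+o(1)$ are good. Hence
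\[
\frac{\lambda(H,d)}{\beta(H)}\geq\rho\binom{m+u}{u}\Big(\frac m{m+u}\Big)^{mr}>\rho\binom{m+u}{u}e^{-ur}.
\]
For the first claim take $u=1$ and let $T'$ be a pair of antipodal vertices, so that $\rho=1$. For the second we may assume $u\geq1$, by \eqref{lower}. A random $T'$ of density $2^{-m}$ shows, as in \cite{GH2}, that we can have $\rho\geq 1/e$. Finally $\binom{m+u}u\geq(m/u)^u\geq e^{(r+1)u}$.
\end{proof}

The same configurations show that counting at one vertex is not enough. Let $r<m$. Split $[n]$ into equal parts $A_1,\ldots,A_m$, and split $A_1$ into equal parts $B_1,\ldots,B_m$. Let $S$ consist of the vertices with odd weight in every $A_j$, together with the vertices supported on $A_1$ with odd weight in every $B_j$. A sub-$d$-cube through $0$ with $r$ flip bits in every $A_j$ has no vertex of the second kind, since $r<m$. One with $r$ flip bits in every $B_j$ has no vertex of the first kind. All of these are good, so the local density at $0$ is at least $(1+m^{-d})\beta(H)-o(1)$. If also $r\geq40\ln(10m)$, this exceeds $\lambda(H,d)$ for large $n$.

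\section{Inducibility}\label{sec:ind}

The \emph{inducibility} $i(F)$ of a graph $F$ is the limit of the largest fraction of $|V(F)|$-sets of vertices of an $n$-vertex graph which induce $F$. We use the first two results below in Section \ref{sec:two}. The last two are the closest analogues of Theorem \ref{main}.
\begin{enumerate}
\item\label{bip} Brown and Sidorenko \cite{BS} proved that if $st\geq2$, then some complete bipartite graph has the maximum number of induced copies of $K_{s,t}$ among graphs of its order. See also \cite[Section 1.2]{LPSS}.
\item\label{tri} Pikhurko, Slia\v can and Tyros \cite{PST} showed that $i(K_{2,2,1})=\frac{10}{27}$, which is attained by balanced complete tripartite graphs.
\item The complete $m$-partite graph with parts of size $r>1+\ln m$ has the Tur\'an graph with $m$ parts as an optimizing host, and this bound on $r$ is essentially best possible \cite{BS,BEHJ}.
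\item Hatami, Hirst and Norine \cite{HHN} proved that the inducibility of a sufficiently large balanced blow-up of any fixed graph is attained by blow-ups of that graph. They also state a version for hypergraphs. Chen and Liu \cite{CL} obtained an exact form of the result for graphs. From \cite{HHN} we borrow the idea of fixing a copy of the reduced structure and sorting everything else according to what it duplicates.
\end{enumerate}

\section{Two Parallel Classes}\label{sec:two}

Let $k_1,k_2\geq1$ and $k_3\geq0$, and split $[d]$ into blocks of these sizes. Let $E(k_1,k_2,k_3)$ be the set of vertices of $Q_d$ whose weights in the three blocks all have the same parity. Thus $E(i,d-i,0)=E(d,i)$. The graph in the next proof is essentially the one that Goldwasser and Hansen used for $E(4,1)$.

\begin{lem}\label{graph}
$\lambda(E(k_1,k_2,k_3),d)\leq i(K_{k_1,k_2,k_3})$.
\end{lem}

\begin{proof}
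Fix $S\subseteq V_n$ and $v\in V_n$. It is enough to find a graph on $[n]$ in which the flip bits of every good sub-$d$-cube through $v$ induce $K_{k_1,k_2,k_3}$.

If $v\in S$, join $y$ and $y'$ when $v+\e_y+\e_{y'}\notin S$. In a good sub-$d$-cube this happens precisely when $y$ and $y'$ are in different blocks.

If $v\notin S$, let $A=\{y:v+\e_y\in S\}$ and $B=[n]\setminus A$. Put no edges inside $A$ and all edges between $A$ and $B$. Join $y,y'\in B$ when $v+\e_y+\e_{y'}\in S$. In a good sub-$d$-cube, the parity of $v$ in exactly one block, possibly the empty one, differs from its parity in the other two. The flip bits in $A$ are those of this block. Two flip bits in $B$ are joined precisely when one lies in each of the other two blocks.
\end{proof}

\begin{theorem}\label{two}
If $d\geq3$ and $H\subseteq V_d$ has exactly two parallel classes, then $\lambda(H,d)=\beta(H)$. In particular, $\lambda(E(d,i),d)=i(K_{i,d-i})$ whenever $d\geq3$ and $1\leq i<d$.
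\end{theorem}

\begin{proof}
Up to complement, a reduced configuration in $Q_2$ is two adjacent vertices or one vertex. In the first case $H$ is an exact copy of some $H(d,i)$, the group $\Gamma$ is trivial, and the claim is \cite[Theorem 6.1]{GH2}. In the second case $H$ is an exact copy of some $E(d,i)$ and $\K=\{(i,d-i),(d-i,i)\}$. So $\beta(H)$ is the largest limiting density of $K_{i,d-i}$ in complete bipartite graphs. By (\ref{bip}) of Section \ref{sec:ind} this is $i(K_{i,d-i})$. Now apply \eqref{lower} and Lemma \ref{graph}.
\end{proof}

The restriction $d\geq3$ is needed, since $i(K_{1,1})=1$ while $\lambda(E(2,1),2)<1$ (see \cite{AAG,BP}). Table \ref{tab} lists the first new values. Its last entry follows from \eqref{lower}, Lemma \ref{graph} and (\ref{tri}) of Section \ref{sec:ind}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|c|c|c|}
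\hline
Configuration & $E(5,1)$ & $E(5,2)$ & $E(6,1)$ & $E(6,2)$ & $E(6,3)$ & $E(2,2,1)$\\
\hline
Density & $\frac5{12}$ & $\frac58$ & $\frac{10\sqrt{10}-28}9$ & $\frac{15}{32}$ & $\frac5{16}$ & $\frac{10}{27}$\\
\hline
\end{tabular}
\medskip
\caption{Some densities in $Q_5$ and $Q_6$.}\label{tab}
\end{table}

\section{Roots}\label{sec:roots}

In this section and the next we fix $H=T(k)$ with $T$ reduced, an integer $n$, and a configuration $S\subseteq V_n$. For $v\in V_n$ and a list $Y=(y_1,\ldots,y_s)$ of elements of $[n]$, with repetitions allowed, let
\[
S(v,Y)=\Big\{z\in V_s: v+\sum_i z_i\e_{y_i}\in S\Big\}.
\]
We think of the entries of $Y$ as the coordinates of this configuration. We often use the fact that parallel coordinates stay parallel after a translation, or after some other coordinates are fixed.

Let $q$ be the probability that $S(v,Y)$ is an exact copy of $H$ when $v$ and the $d$ entries of $Y$ are uniform and independent. The fraction of good sub-$d$-cubes is at most $qn^d/(n(n-1)\cdots(n-d+1))$. So it suffices to bound $q$.

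\subsection{Counting with Roots}

A \emph{root} at $v$ is a tuple $C=(v;y_1,\ldots,y_m)$ such that $S(v,(y_1,\ldots,y_m))$ is a translate of $T$. A \emph{labelled list} is a list of elements of $[n]$, each with a label from $[m]$. Its \emph{type} is the vector counting the entries with each label. A labelled list $W$ \emph{fits} $C$ if, in $S(v,(y_1,\ldots,y_m,W))$, every entry of $W$ with label $j$ is parallel to $y_j$. Sublists of a list that fits also fit.

Since $T$ is reduced, a single $y\in[n]$ fits $C$ with at most one label. Let $X_j(C)$ be the set of $y$ which fit with label $j$, except that the $y$ which fit with no label are also put in $X_1(C)$. These sets partition $[n]$, and $y_j\in X_j(C)$. A labelled list is \emph{correct} for $C$ if each entry with label $j$ lies in $X_j(C)$. Thus a list which fits is correct. Define $x=x(C)$ and $\sigma(C)$ by
\[
x_j=\frac dn|X_j(C)|,\qquad \sigma(C)=\frac{(d/n)^m}{|\Gamma|\,x_1\cdots x_m}.
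\]
Note that $|x|=d$ for every root. Let $A(a)=A_C(a)$ be the probability that a list of type $a$ fits $C$, when its entries with label $j$ are chosen independently and uniformly from $X_j(C)$. By passing to sublists we see that $A$ is nonincreasing and that $A(a+a')\leq A(a)A(a')$.

We write $\Po(\mu)$ for a Poisson variable with mean $\mu$, and
\[
w_a(x)=\prod_{j=1}^m\Pr(\Po(x_j)=a_j)=e^{-|x|}\frac{x^a}{a!}.
\]
An \emph{$s$-sample} is a list of $\Po(sd)$ independent uniform elements of $[n]$.

\begin{lem}\label{count}
Let $\mathcal A$ be a $\Gamma$-invariant set of integer vectors $a\geq\one$, let $v\in V_n$, and let $Y$ be an $s$-sample. The probability that $S(v,Y)$ is an exact copy of $T(a)$ for some $a\in\mathcal A$ is
\[
\sum_{C\text{ at }v}\sigma(C)\sum_{a\in\mathcal A}w_a(sx)A_C(a-\one).
\]
\end{lem}

\begin{proof}
Count the labellings of $Y$, with type in $\mathcal A$, along which $S(v,Y)$ is the blow-up of a translate of $T$. There are $|\Gamma|$ of them if the event occurs, and none otherwise. The sample has length $|a|$ with probability $e^{-sd}(sd)^{|a|}/|a|!$, and it then has $|a|!/a!$ labellings of type $a$. One of these is counted precisely when the first entries with labels $1,\ldots,m$ form a root $C$ at $v$ and the other entries fit $C$. This has probability $\sum_C n^{-m}(x/d)^{a-\one}A_C(a-\one)$. Multiply these quantities, sum over $a$, and divide by $|\Gamma|$.
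\end{proof}

Let $p=\beta(H)e^{-d}d^d/d!$. Since $e^{-\mu}\mu^d$ is largest at $\mu=d$, the definition of $\beta(H)$ gives
\begin{equation}\label{pmax}
\sum_{\kappa\in\K}w_\kappa(x')\leq p\qquad\text{for all }x'\in[0,\infty)^m.
\end{equation}
Apply Lemma \ref{count} with $s=1$ and $\mathcal A=\K$, and average over $v$. We obtain
\begin{equation}\label{qF}
\frac q{\beta(H)}=2^{-n}\sum_C\sigma(C)F(C),\qquad\text{where}\quad F(C)=\frac1p\sum_{\kappa\in\K}w_\kappa(x)A_C(\kappa-\one).
\end{equation}
Here and below, $\sum_C$ runs over the roots at all vertices.

\subsection{The Total Weight of the Roots}

In a blow-up of $T$ the weights $\sigma(C)$ of the roots at a vertex add up to $1$. The next lemma is a substitute for this fact which holds for every $S$. Put $t=\frac1{20}$, and for each root define
\[
\theta=\sum_{a\geq\one}w_a(tx),\quad R_1=\sum_{a\geq\one}w_a(tx)A(a-\one),\quad R_0=\sum_{a\not\geq\one}w_a(tx)A(a),\quad G=\frac{R_1}{1-R_0}.
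\]
The sums are over nonnegative integer vectors. Since $R_1\leq\theta\leq1-R_0$ and $\theta>0$, we have $R_1\leq G\leq1$.

\begin{lem}\label{mass}
$2^{-n}\sum_C\sigma(C)G(C)\leq1$.
\end{lem}

\begin{proof}
Fix a vertex $v$ which has a root, and let $Y$ be a $t$-sample. Let $Z$ be the probability that $S(v,Y)$ is an exact copy of $T(a)$ for some $a\geq\one$. By Lemma \ref{count}, $Z=\sum_{C\text{ at }v}\sigma(C)R_1(C)$, which is positive.

Take any root $C$ at $v$, and label $Y$ so that it is correct for $C$. Its type is $a$ with probability $w_a(tx)$. So $R_0(C)$ is the probability that $Y$ fits $C$ and misses some label. When this happens $S(v,Y)$ has fewer than $m$ parallel classes, and is not an exact copy of any $T(a)$. Hence $Z\leq1-R_0(C)$. It follows that
\[
\sum_{C\text{ at }v}\sigma(C)G(C)\leq\frac1Z\sum_{C\text{ at }v}\sigma(C)R_1(C)=1.\qedhere
\]
\end{proof}

\subsection{Translating a Root}

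It remains to compare $F$ with $G$. The difficulty is that $G$ involves lists of every type, while a good sub-$d$-cube only tells us about lists of type at most $\kappa-\one$. We get around this by moving the root. For $\kappa\in\K$ define $b=b(\kappa)$ by $b_j=\lfloor(\kappa_j-1)/2\rfloor$, and let
\[
\Delta_\kappa(C)=A_C(b)-A_C(\kappa-\one).
\]

\begin{lem}\label{walk}
Suppose every $k_j$ is at least $9$. Let $\kappa\in\K$, and let $c,g\geq0$ be integer vectors with $i=|c|\geq1$ and $g\leq4\kappa$. Then
\[
\sum_C x^{b+c+g}\big(A_C(b)-A_C(b+c)\big)\leq7\cdot4^i\sum_C x^{b+c+g}\Delta_\kappa(C).
\]
\end{lem}

\begin{proof}
Call $(C,U,I,L)$ \emph{admissible} if $C$ is a root, $U,I,L$ are lists of types $b,c,g$ (with their labels in a fixed order), $U$ fits $C$, and $I$ and $L$ are correct for $C$. Call it \emph{blocked} if, in addition, there are entries $y$ of $I$ and $y'$ of $I\cup L$ such that $U\cup\{y,y'\}$ does not fit $C$. We allow $y$ and $y'$ to be the same entry. Let $N$ be the number of admissible tuples for which $U\cup I$ does not fit $C$, and let $N'$ be the number of blocked tuples. The left side of the lemma is $(d/n)^{|b+c+g|}N$.

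We first show that $N\leq2^iN'$. Let $(C,U,I,L)$ be admissible, with $C=(v;y_1,\ldots,y_m)$, and let $B=(y_1,\ldots,y_m,U)$. For a set $J$ of entries of $I$, let $v_J=v+\sum_{y\in J}\e_y$ and $C_J=(v_J;y_1,\ldots,y_m)$. Let $u_J\in V_{|B|}$ be the sum of the vectors $\e_j$ as $j$ runs over the labels of the entries of $J$. Say that $J$ is \emph{reached} if
\begin{equation}\label{reach}
S(v_J,B)=S(v,B)+u_J
\end{equation}
and $I$ and $L$ are correct for $C_J$. Note that \eqref{reach} makes $C_J$ a root which $U$ fits. So if $J$ is reached, then $(C_J,U,I,L)$ is admissible. The empty set is reached.

Suppose $J$ is reached and $(C_J,U,I,L)$ is not blocked. Let $y\in I\setminus J$ have label $j$. As $U\cup\{y\}$ fits $C_J$, we have $S(v_J+\e_y,B)=S(v_J,B)+\e_j$, which is \eqref{reach} for $J\cup\{y\}$. If $y'$ is another entry of $I\cup L$, then $\{y,y'\}$ fits $C_J$. Fixing the coordinate $y$ to be $1$ shows that $y'$ fits $C_{J\cup\{y\}}$. Also $y$ itself fits $C_{J\cup\{y\}}$, since moving from $v_J$ to $v_J+\e_y$ only translates $S(v_J,(y_1,\ldots,y_m,y))$. Thus $J\cup\{y\}$ is reached.

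So either some $(C_J,U,I,L)$ is blocked, or \eqref{reach} holds for every $J$. In the second case $U\cup I$ fits $C$. There are $2^i$ choices of $J$, and $C$ can be recovered from $C_J$, $I$ and $J$. Hence $N\leq2^iN'$.

Next we bound $N'$. Fix $C$ and choose correct lists $U,I,L$ uniformly at random. Fix an entry $y$ of $I$. We have $\kappa_j-2-b_j\geq\kappa_j/3$ and $g_j\leq4\kappa_j$. So $L$ splits into $12$ batches, each with at most $\kappa_j-2-b_j$ entries of label $j$ for every $j$. Make each of the other $i-1$ entries of $I$ a batch by itself. For each batch $W$ the list $U\cup\{y\}\cup W$ has type at most $\kappa-\one$. The probability that $U$ fits and this list does not is therefore at most $\Delta_\kappa(C)$. In a blocked tuple this occurs for some $y$ and some $W$, so
\[
(d/n)^{|b+c+g|}N'\leq i(i+11)\sum_Cx^{b+c+g}\Delta_\kappa(C).
\]
Finally, $2^ii(i+11)\leq7\cdot4^i$ for all $i\geq1$.
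\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We need two estimates on Poisson variables. Both use Markov's inequality with the identity $\mathbb E\,z^{\Po(\mu)}=e^{(z-1)\mu}$. If $\eps\leq\frac1{10}$, then every $k_j$ is at least $93$, and
\[
\sum_je^{-k_j/20}\leq10^{-2},\qquad\sum_je^{-k_j/5}\leq10^{-8}.
\]

Given a root $C$, we call $\kappa\in\K$ \emph{typical} if $\kappa/2\leq x\leq2\kappa$, and \emph{atypical} otherwise. Let
\[
r_\kappa=\prod_{j=1}^m\rho_j,\qquad\text{where}\quad\rho_j=\Pr\big(1\leq\Po(tx_j)\leq b_j+1\big).
\]
Keeping only the terms of $R_1$ with $a\leq b+\one$, we get
\begin{equation}\label{crude}
G\geq r_\kappa A(b(\kappa))\qquad\text{for every }\kappa\in\K.
\end{equation}

\begin{lem}\label{atyp}
For every root, $\sum_{\kappa\in\K}w_\kappa(x)/r_\kappa\leq e^{c_0\eps}p$, where $c_0$ is an absolute constant. If $\eps\leq\frac1{10}$, then the sum over the atypical $\kappa$ is at most $p/3$.
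\end{lem}

\begin{proof}
Fix $\kappa$. Let $J^+=\{j:x_j<\kappa_j/2\}$, $J^-=\{j:x_j>2\kappa_j\}$ and $J=J^+\cup J^-$. For every $j$ we have $\rho_j\geq tx_je^{-tx_j}$. For $j\notin J$ we also have
\[
1-\rho_j\leq e^{-tx_j}+4^{-b_j-2}e^{3tx_j}\leq e^{-\kappa_j/40}+2^{-\kappa_j}e^{0.3\kappa_j}\leq2e^{-\kappa_j/40}.
\]
Using the second bound for $\kappa_j\geq56$ and the first otherwise, we get $1/\rho_j\leq1+c_1e^{-\kappa_j/40}$ for $j\notin J$, with $c_1$ absolute. Thus $\prod_{j\notin J}\rho_j^{-1}\leq M$, where $M=e^{c_1\eps}$. If $\eps\leq\frac1{10}$, the second bound alone allows $M=\frac54$.

Define $x'$ by $x'_j=2x_j+1$ on $J^+$, $x'_j=x_j/2$ on $J^-$, and $x'_j=x_j$ elsewhere. Let
\[
\psi_j=\frac{\Pr(\Po(x_j)=\kappa_j)}{\rho_j\Pr(\Po(x_j')=\kappa_j)}.
\]
Then
\begin{align*}
\psi_j&\leq\frac{e^{1+(1+t)x_j}}{tx_j}\Big(\frac{x_j}{2x_j+1}\Big)^{\kappa_j}\leq40e\cdot e^{0.525\kappa_j}2^{-\kappa_j}\leq110e^{-\kappa_j/6}&&(j\in J^+),\\
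\psi_j&\leq\frac{e^{-(1/2-t)x_j}2^{\kappa_j}}{tx_j}\leq\frac{10}{\kappa_j}e^{-x_j/10}&&(j\in J^-).
\end{align*}
So $\psi_j\leq\gamma e^{-\kappa_j/20}$ on $J^+$ and $\psi_j\leq\gamma e^{-2x_j/20}$ on $J^-$. Here $\gamma=110$ in general, and $\gamma=1$ if $\eps\leq\frac1{10}$.

Let $\ell$ be a rearrangement of $k$ whose entries are in the same order as those of $x$. It does not depend on $\kappa$. The function $u_+=\max(u,0)$ is convex, so the rearrangement inequality gives $\sum_j(\ell_j-2x_j)_+\leq\sum_j(\kappa_j-2x_j)_+$. Hence
\[
\sum_{j\in J}\ell_j\leq\sum_{j\in J}2x_j+\sum_{j\in J^+}(\kappa_j-2x_j)=\sum_{j\in J^+}\kappa_j+\sum_{j\in J^-}2x_j.
\]
Putting these bounds together,
\[
\frac{w_\kappa(x)}{r_\kappa}\leq M\,w_\kappa(x')\prod_{j\in J}\gamma e^{-\ell_j/20}.
\]
The vector $x'$ depends on $\kappa$ only through $(J^+,J^-)$. Group the $\kappa$ according to this pair and apply \eqref{pmax} to each group. The whole sum is at most $Mp\prod_j(1+2\gamma e^{-k_j/20})\leq e^{(c_1+220)\eps}p$. The atypical $\kappa$ are those with $J\neq\emptyset$. If $\eps\leq\frac1{10}$, they contribute at most $\frac54(e^{0.02}-1)p<p/3$.
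\end{proof}

Write $a\vee b$ for the coordinatewise maximum, and define
\[
D_\kappa(C)=\sum_{a\geq0}w_a(tx)\big(A_C(b)-A_C(a\vee b)\big),\qquad b=b(\kappa).
\]

\begin{lem}\label{over}
If $\eps\leq\frac1{10}$, then for each $\kappa\in\K$,
\[
\sum_{C:\ \kappa\text{ typical}}\sigma(C)w_\kappa(x)D_\kappa(C)\leq\frac15\sum_C\sigma(C)w_\kappa(x)\Delta_\kappa(C).
\]
\end{lem}

\begin{proof}
Whether $\kappa$ is typical may change when a root is translated, so we replace this condition by a weight. Let $h_j=\Pr(\Po(x_j)\leq3\kappa_j)$ and $h=\prod_jh_j=\sum_{f\leq3\kappa}w_f(x)$. If $\kappa$ is typical, then $1-h_j\leq(3/2)^{-3\kappa_j}e^{x_j/2}\leq e^{-\kappa_j/5}$, and so $h\geq\frac12$. The left side is therefore at most $2\sum_C\sigma w_\kappa(x)hD_\kappa$.

Fix $a\not\leq b$ and $f\leq3\kappa$. Because $|x|=d$, the product $\sigma(C)w_\kappa(x)w_a(tx)w_f(x)$ is $x^{\kappa-\one+a+f}$ times a constant which does not depend on $C$. Let $c=(a\vee b)-b$ and $g=\kappa-\one+a+f-b-c$. Since $0\leq a-c\leq b$, we have $0\leq g\leq4\kappa$. Apply Lemma \ref{walk} and sum over $a$ and $f$. The terms with $a\leq b$ contribute nothing to $D_\kappa$, so
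\[
\sum_C\sigma w_\kappa(x)hD_\kappa\leq7\sum_C\sigma w_\kappa(x)\Delta_\kappa\cdot h\sum_{a\not\leq b}w_a(tx)4^{|(a\vee b)-b|}.
\]
Split the inner sum according to the nonempty set of $j$ with $a_j>b_j$. This gives
\[
h\sum_{a\not\leq b}w_a(tx)4^{|(a\vee b)-b|}\leq\prod_j\big(1+h_j\,4^{-b_j}e^{3tx_j}\big)-1.
\]
Now $h_j\leq(1-3t)^{-3\kappa_j}e^{-3tx_j}$ and $4^{-b_j}\leq4\cdot2^{-\kappa_j}$. Hence, whatever $x$ is,
\[
h_j\,4^{-b_j}e^{3tx_j}\leq4\,(2\cdot0.85^3)^{-\kappa_j}\leq4e^{-\kappa_j/5}.
\]
So the product minus $1$ is less than $10^{-7}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bounds are \eqref{lower}. Since $A(\kappa-\one)\leq A(b(\kappa))$, inequality \eqref{crude} and Lemma \ref{atyp} give $F\leq e^{c_0\eps}G$ for every root. Part (b) now follows from \eqref{qF} and Lemma \ref{mass}.

For part (a), assume $\eps\leq\frac1{10}$. Fix a root and a typical $\kappa$, and abbreviate $A=A(b)$, $\Delta=\Delta_\kappa$ and $D=D_\kappa$. As $2b\leq\kappa-\one$, we have $A(\kappa-\one)\leq A^2$, and so $A(1-A)\leq\Delta$. Also $1-\theta\leq\sum_je^{-tx_j}\leq\eps\leq\frac1{10}$.

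Write $D=D_1+D_0$, where $D_1$ consists of the terms with $a\geq\one$. By monotonicity, $R_1\geq\theta A-D_1$ and $R_0\geq(1-\theta)A-D_0$. Therefore
\[
A(1-R_0)-R_1\leq(1-\theta)A(1-A)+D\leq(1-\theta)\Delta+D.
\]
Dividing by $1-R_0\geq\theta$ shows that $u=(A-G)_+$ is at most $\frac19\Delta+\frac{10}9D$. Since $A\leq G+u$ and $A^2\leq G^2+2u$, we obtain
\begin{equation}\label{typ}
A(\kappa-\one)\leq\frac{A^2}2+\frac{A-\Delta}2\leq\frac{G+G^2}2+\frac32u-\frac\Delta2\leq\frac{G+G^2}2+\frac53D-\frac\Delta3.
\end{equation}

For atypical $\kappa$ we use only $A(\kappa-\one)\leq A(b(\kappa))-\Delta_\kappa/3$. Let $\alpha=p^{-1}\sum_{\kappa\text{ atypical}}w_\kappa(x)$. By Lemma \ref{atyp} and \eqref{crude}, $\alpha\leq\frac13$ and
\[
\frac1p\sum_{\kappa\text{ atypical}}w_\kappa(x)A(b(\kappa))\leq\min\Big\{\alpha,\frac G3\Big\}\leq G\alpha+(1-G)\frac G3.
\]
By \eqref{pmax}, the typical $\kappa$ satisfy $p^{-1}\sum w_\kappa(x)\leq1-\alpha$. Moreover,
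\[
(1-\alpha)\frac{G+G^2}2+G\alpha+(1-G)\frac G3=G-G(1-G)\Big(\frac{1-\alpha}2-\frac13\Big)\leq G.
\]
Together with \eqref{typ}, these inequalities show that every root satisfies
\[
F\leq G+\frac1p\Big(\frac53\sum_{\kappa\text{ typical}}w_\kappa(x)D_\kappa-\frac13\sum_{\kappa\in\K}w_\kappa(x)\Delta_\kappa\Big).
\]
Multiply by $\sigma(C)$ and sum over all roots. By Lemma \ref{over}, the expression in parentheses contributes at most $0$. So \eqref{qF} and Lemma \ref{mass} give $q\leq\beta(H)$. This holds for every $n$ and $S$, and hence $\lambda(H,d)\leq\beta(H)$.
\end{proof}

\section{Open Problems and Conjectures}\label{sec:open}

\subsection{The Constant}
Let $r(m)$ be the least integer such that $\lambda(H,d)=\beta(H)$ whenever $H$ has $m$ parallel classes, each of size at least $r(m)$. For $m\geq2$, Theorem \ref{main} and Proposition \ref{sharp} give
\[
\ln(m+1)<r(m)\leq\lceil40\ln(10m)\rceil,
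\]
and Theorem \ref{two} gives $r(2)=2$. We have not determined the constant. The number $40$ could be lowered with more care, but the factor $2^i$ in the proof of Lemma \ref{walk} appears to prevent our method from reaching $1$.

\begin{conj}
$r(m)=(1+o(1))\ln m$.
\end{conj}

\subsection{Small Classes}
Up to complement and exact copy, one vertex in $Q_2$ is the only configuration with two parallel classes whose density is still unknown. It lies between $\frac23$ and $\frac{24}{35}$ (see \cite{BP}). Goldwasser and Hansen also conjectured a complete list of the densities strictly between $\frac58$ and $1$ \cite[Conjecture 9.2]{GH2}. Theorem \ref{two} shows that $\frac58$ itself is a density, but we have not settled that conjecture.

\begin{thebibliography}{99}
\bibitem{AAG} N. Alon, M. Axenovich and J. Goldwasser, \emph{On hypercube statistics}, arXiv:2410.20498.
\bibitem{BP} L. Bodn\'ar and O. Pikhurko, \emph{Some exact values of the inducibility and statistics constants for hypercubes}, arXiv:2503.03408.
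\bibitem{BEHJ} B. Bollob\'as, Y. Egawa, A. Harris and G. Jin, \emph{The maximal number of induced $r$-partite subgraphs}, Graphs Combin. \textbf{11} (1995), 1--19.
\bibitem{BS} J. Brown and A. Sidorenko, \emph{The inducibility of complete bipartite graphs}, J. Graph Theory \textbf{18} (1994), 629--645.
\bibitem{CL} W. Chen and X. Liu, \emph{Exact extremal constructions for the inducibility of blowup graphs}, arXiv:2606.06202.
\bibitem{GH1} J. Goldwasser and R. Hansen, \emph{Maximum density of vertex-induced perfect cycles and paths in the hypercube}, arXiv:2009.09037.
\bibitem{GH2} J. Goldwasser and R. Hansen, \emph{Inducibility in the hypercube}, arXiv:2209.04740.
\bibitem{HHN} H. Hatami, J. Hirst and S. Norine, \emph{The inducibility of blow-up graphs}, J. Combin. Theory Ser. B \textbf{109} (2014); arXiv:1108.5699.
\bibitem{LPSS} H. Liu, O. Pikhurko, M. Sharifzadeh and K. Staden, \emph{Stability from graph symmetrisation arguments with applications to inducibility}, arXiv:2012.10731.
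\bibitem{PST} O. Pikhurko, J. Slia\v can and K. Tyros, \emph{Strong forms of stability from flag algebra calculations}, J. Combin. Theory Ser. B \textbf{135} (2019).
\end{thebibliography}
\end{document}
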